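\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,txfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathscr D}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Rs}{\mathscr R}
\newcommand{\Ss}{\mathscr S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\sU}{\mathsf U}
\newcommand{\sC}{\mathsf C}
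\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}
\newcommand{\sK}{\mathsf K}
\newcommand{\vn}{\vec n}
\newcommand{\vq}{\vec q}
\newcommand{\vs}{\vec s}
\newcommand{\vi}{\vec\imath}
\newcommand{\vj}{\vec\jmath}
\newcommand{\vD}{\vec D}
\newcommand{\vE}{\vec E}
\newcommand{\vF}{\vec F}
\newcommand{\one}{\mathbf 1}
\newcommand{\aveL}{\textit{\L}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\atau}{\dot a^{\vs,\tau}_{p,\vq}}
\newcommand{\Atau}{\dot A^{\vs,\tau}_{p,\vq}}

\begin{document}

\title[Optimal multi-parameter almost diagonal conditions]{Optimal Almost Diagonal Conditions on Matrix-Weighted Multi-Parameter Besov--Triebel--Lizorkin-Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bu, Chen, Hyt\"onen, Yang, and Yuan [arXiv 2026] introduced matrix-weighted multi-parameter spaces of Besov and Triebel--Lizorkin type, in which a Morrey index $\tau$ acts through a supremum over open sets. They gave sufficient conditions for the boundedness of almost diagonal operators and asked how to improve them by means of the $\A_p$-dimension of the weight. We compute the exact threshold of each of the three decay parameters, in each coordinate direction, for every individual matrix $\A_p$ weight and all indices of the two scales. We also characterise, with all end-points, the decay that suffices for all weights of a given $\A_p$-dimension. The condition suggested by the one-parameter theory over cubes turns out to be insufficient when $0<\tau<1/p$. The losses due to the weight and to the lack of convexity can add up in several parameters, in cases where only their maximum is needed in one. As an application, we weaken the hypotheses of the $T(1)$ theorem on these spaces.
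\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A matrix indexed by dyadic cubes or rectangles is almost diagonal if its entries decay at a rate $D$ in the distance, and at rates $E$ and $F$ in the two directions of scale. We study how the decay needed for boundedness on a Besov or Triebel--Lizorkin sequence space depends on three features of the space:
\begin{enumerate}[\rm(i)]
\item\label{f1} a matrix $\A_p$ weight $V$;
\item\label{f2} a Morrey index $\tau$;
\item\label{f3} a product structure $\R^{\vn}=\R^{n_1}\times\cdots\times\R^{n_k}$.
\end{enumerate}

\subsubsection*{One parameter: \eqref{f1} and \eqref{f2}}
Let $\rho_0:=\min(1,p)$ for Besov spaces and $\rho_0:=\min(1,p,q)$ for Triebel--Lizorkin spaces. The conditions
\begin{equation}\label{old}
D>\frac n{\rho_0}+n\tau,\qquad E>\frac n2+s+n\tau,\qquad F>\frac n{\rho_0}-\frac n2-s
\end{equation}
with $\tau=0$ are those of Frazier and Jawerth \cite{FJ90}. The Morrey index was treated by Yang and Yuan \cite{YY10}, and matrix weights by Roudenko \cite{Rou03} and Frazier and Roudenko \cite{FR21}. Bu, Hyt\"onen, Yang, and Yuan \cite{BHYY} combined the two. For spaces defined by a supremum over cubes and weights of $\A_p$-dimension $d$, they proved that \eqref{old} suffices with $\tau$ replaced by
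\begin{equation}\label{hat}
\widehat\tau:=\Big(\tau-\frac1p+\frac d{np}\Big)_+,
\end{equation}
and they established sharpness in several cases. Extensions to $A_\infty$ weights and to anisotropic dilations can be found in \cite{BFXYY,BHYYinf,Nie26}.

\subsubsection*{Several parameters: \eqref{f1}, \eqref{f2}, and \eqref{f3}}
Georgiadis, Kyriazis, and Petrushev \cite{GKP21} handled the unweighted bi-parameter case with $\tau=0$. All three features were brought together by Bu, Chen, Hyt\"onen, Yang, and Yuan \cite{BCHYY}. In order to include the product BMO of Chang and Fefferman \cite{CF80}, they replaced cubes by arbitrary open sets. Their Theorem 7.12 states that \eqref{old}, read componentwise, is sufficient; their molecular, wavelet, and $T(1)$ theorems rest on it. For $\tau>0$, optimality is proved there only at $\tau=1/p$, for restricted $p$ and $q$, and for all weights at once. The problem of an improvement like \eqref{hat} is posed in \cite[Remark 7.13]{BCHYY}.

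\subsection{Scope of the results}
Theorem \ref{main} gives the exact thresholds for $\vD$, $\vE$, and $\vF$. It applies to each matrix $\A_p$ weight, any number of parameters, and all indices of the two weighted scales in \cite[Theorem 7.12]{BCHYY}. Theorem \ref{dim} then solves the problem just mentioned: the correct substitute for $n\tau$ in the condition on $E$ is
\[
d\min\Big(\tau,\frac1p\Big)+n\Big(\tau-\frac1p\Big)_+ .
\]
This is strictly larger than $n\widehat\tau$ when $0<\tau<1/p$ and $d>0$. The conditions on $D$ and $F$ change as well. Theorem \ref{T1} transfers the gain to singular integrals. Theorem \ref{mixed} proves the $\widehat\tau$-improvement in the remaining case of \cite[Theorem 7.12]{BCHYY}, that of unweighted spaces of mixed type.

Two things are not determined here. For an individual weight and $0<\tau\le\frac1p-1$, we do not always decide whether $\vD$ may equal its threshold; Example \ref{endpoint} shows that both answers occur. For the spaces of mixed type, only the condition on $\vE$ is shown to be optimal.

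\subsection{Overview of the paper and the methods}
After the statements in Section \ref{s:results}, we reduce the problem in Section \ref{s:reduction} to three positive scalar operators in each direction. There we also show that, on each slice, the cubes where the weight jumps form a Carleson family. Section \ref{s:open} identifies the effect of the open sets, using a variant of the product John--Nirenberg argument of \cite{CF80}. Sufficiency is proved in Section \ref{s:suff}. Its hardest step is an embedding for iterated sequence spaces, based on the decomposition of Davis \cite{Dav70}. Necessity is proved in Section \ref{s:nec}; testing on independent copies of a function at many scales is an idea of Christ and Seeger \cite{CS06}. Section \ref{s:cons} contains the consequences, and Section \ref{s:mixed} deals with mixed norms.

\subsection{Notation}
\begin{enumerate}[]
\item $[k]:=\{1,\ldots,k\}$; $p'$ is the conjugate exponent, with $p':=\infty$ for $p\le1$;
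\item $\D_{\vj}:=$ the dyadic rectangles of \emph{level} $\vj\in\Z^k$, that is, of edge-lengths $2^{-j_\mu}$; $\D:=\bigcup_{\vj}\D_{\vj}$;
\item $\sh\Rs:=\bigcup_{R\in\Rs}R$, the shadow of a family $\Rs$;
\item $\Lambda(\Fs):=\sup_Q|Q|^{-1}\sum_{I\in\Fs,\,I\subset Q}|I|$, for a family $\Fs$ of dyadic cubes, with $Q$ dyadic;
\item $\aveL^p(\Sigma):=L^p(\Sigma)$ with normalised measure; $\langle f\rangle_I:=\fint_If$.
\end{enumerate}
We write $A_l\lessapprox B_l$ if $A_l\le C_\varepsilon2^{\varepsilon l}B_l$ for every $\varepsilon>0$. Vector inequalities are componentwise.

Most arguments concern one direction $\nu\in[k]$. We then write $n:=n_\nu$, $N:=2^{ln}$, $x=(x_\nu,x')$, and $R=I\times R'$, and we drop the index $\nu$ from $D_\nu$, $\sigma_\nu$, and so on. The $l$-th dyadic ancestor of $I$ is $I^{(l)}$. We let $\ch_l(I):=\{J:J^{(l)}=I\}$, a family of $N$ cubes, and $I\dotplus z:=I+\ell(I)z$ for $z\in\Z^n$. These operations act on $R$ through its factor $I$. For $k=1$, the variable $x'$ is absent.

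\section{The thresholds}\label{s:results}

\subsection{Spaces and operators}
Fix $p\in(0,\infty)$, $\vq\in(0,\infty]^k$, $\vs\in\R^k$, and $\tau\in[0,\infty)$. Let $\ell^{\vq}:=\ell^{q_1}(\cdots(\ell^{q_k}))$, where the $\mu$-th factor acts on $j_\mu$. We take either $X:=\ell^{\vq}L^p$ (the Besov case) or $X:=L^p\ell^{\vq}$ (the Triebel--Lizorkin case). In the latter case the infinite $q_\mu$, if any, are assumed to come last; this is the admissibility condition of \cite{BCHYY}. Up to renumbering the variables, these are the weighted cases of \cite[Definition 7.3]{BCHYY}.

For a matrix weight $V:\R^{\vn}\to\C^{m\times m}$ and products of cubes $P,R$, let
\[
[V]_{P,R}:=\big\|\,\|V(x)V(y)^{-1}\|_{\aveL^{p'}(R,dy)}\big\|_{\aveL^p(P,dx)}.
\]
Then $V\in\A_p(\R^{\vn})$ means that $\sup_R[V]_{R,R}<\infty$. The weight has \emph{$\A_p$-dimension} $\vec d$ if $[V]^p_{R,2^{\vj}R}\lesssim2^{\vj\cdot\vec d}$ for all $\vj\ge\vec0$. Each $V\in\A_p(\R^{\vn})$ has some dimension $\vec0\le\vec d<\vn$ \cite[Proposition 2.16]{BCHYY}. For $t=\{t_R\}_{R\in\D}\subset\C^m$, let
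\[
\|t\|_{\atau(V)}:=\sup_{\Omega\ \mathrm{open}}|\Omega|^{-\tau}\Big\|\Big\{2^{\vj\cdot\vs}\sum_{R\in\D_{\vj},\,R\subset\Omega}|R|^{-\frac12}|Vt_R|\one_R\Big\}_{\vj}\Big\|_X .
\]
A scalar matrix $\{b_{PR}\}$ is \emph{$(\vD,\vE,\vF)$-almost diagonal} if
\[
|b_{PR}|\lesssim b^{\vD\vE\vF}_{PR}:=\prod_{\nu=1}^k\big(1+2^{i_\nu\wedge j_\nu}|c_{P_\nu}-c_{R_\nu}|\big)^{-D_\nu}2^{-E_\nu(i_\nu-j_\nu)_+-F_\nu(j_\nu-i_\nu)_+}
\]
for $P\in\D_{\vi}$ and $R\in\D_{\vj}$, where $c$ denotes the centre. We call $(\vD,\vE,\vF)$ \emph{sufficient} for a space if each such matrix acts boundedly on it, with absolutely convergent sums.

\subsection{The exponents of the space and of the weight}
Let
\[
\frac1r:=\Big(\frac1p-\tau\Big)_+,\qquad\tau_*:=\Big(\tau-\frac1p\Big)_+,\qquad a_0:=r,\qquad a_{k+1}:=1,
\]
and, for $\mu\in[k]$,
\[
a_\mu:=\begin{cases}q_\mu&\text{in the Triebel--Lizorkin case with }\tau\le1/p,\\
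p&\text{in the Besov case with }\tau\le1/p\text{ and }q_\mu<\infty,\\
r&\text{otherwise}.\end{cases}
\]
With $\mu$ ranging over $\{0,\ldots,k+1\}$, put
\[
a^*_\mu:=\max(a_0,\ldots,a_\mu),\qquad\rho:=\min_\mu a_\mu,\qquad\rho_\nu:=\min_{\mu\ne\nu}a_\mu\quad(\nu\in[k]).
\]

A \emph{cell} is a rectangle, a slice $I\times\{x'\}$ with its $n$-dimensional measure, or a point. For two cells, let
\[
\gamma(\Sigma,\Sigma'):=\sup_{z\in\C^m\setminus\{0\}}\frac{\|Vz\|_{\aveL^p(\Sigma)}}{\|Vz\|_{\aveL^p(\Sigma')}},\qquad\gamma_{x'}(J,I):=\gamma(J\times\{x'\},I\times\{x'\}).
\]
Note that $\gamma(\Sigma,\Sigma'')\le\gamma(\Sigma,\Sigma')\gamma(\Sigma',\Sigma'')$ and $\gamma_{x'}(J,J^{(l)})\le N^{1/p}$.

\begin{definition}\label{sigma}
Fix $\nu\in[k]$. Let $\Bs_l(x'):=\{J\in\D(\R^n):\gamma_{x'}(J,J^{(l)})>l\}$ and
\[
c_l(I;x'):=\Big(\frac1N\sum_{J\in\ch_l(I)\cap\Bs_l(x')}\gamma_{x'}(J,I)^r\Big)^{1/r},
\]
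with a maximum if $r=\infty$. For $t\in[r,\infty]$, the \emph{jump exponent} of $V$ is
\[
\sigma_\nu(t):=\limsup_{l\to\infty}\frac1l\log_2^+\Big(\esssup_{x'}\sup_{\Fs}\Lambda(\Fs)^{\frac1r-\frac1t}\min_{I\in\Fs}c_l(I;x')\Big),
\]
where $\Fs$ runs over the finite non-empty families of dyadic cubes of $\R^n$.
\end{definition}

Thus $\sigma_\nu(r)$ is the exponential rate at which the reverse H\"older inequality from $L^p$ to $L^r$ fails across $l$ generations. For $t>r$, one also counts how often such a failure recurs at different scales. Only $\sigma_\nu(r)$ occurs below, except in the Triebel--Lizorkin case with some $q_\mu>r$.

\subsection{The main theorems}
For $\nu\in[k]$, define
\begin{equation}\label{thr}
\begin{gathered}
D^*_\nu:=\max\Big\{\frac{n_\nu}\rho,\ \max_{\mu\in\{0,\ldots,k+1\}\setminus\{\nu\}}\Big[\frac{n_\nu}{a_\mu}+\sigma_\nu(a^*_{\mu\wedge\nu})\Big]\Big\},\\
E^*_\nu:=\frac{n_\nu}2+s_\nu+n_\nu\tau_*+\sigma_\nu(a^*_\nu),\qquad
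F^*_\nu:=\frac{n_\nu}\rho-\frac{n_\nu}2-s_\nu-n_\nu\tau_*.
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Let $V\in\A_p(\R^{\vn})$.
\begin{enumerate}[\rm(i)]
\item If $\vD>\vD^*$, $\vE>\vE^*$, and $\vF>\vF^*$, then $(\vD,\vE,\vF)$ is sufficient for $\atau(V)$.
\item If $(\vD,\vE,\vF)$ is sufficient for $\atau(V)$, then $\vD\ge\vD^*$, $\vD>\vn/\rho$, $\vE>\vE^*$, and $\vF>\vF^*$. If $r>1$, then also $\vD>\vD^*$.
\end{enumerate}
In particular, the conditions in {\rm(i)} are necessary and sufficient if $\tau>\frac1p-1$, or if $V$ is constant.
\end{theorem}

\begin{theorem}\label{dim}
Let $\vec0\le\vec d<\vn$ and $\omega_\nu:=d_\nu\min(\tau,1/p)$. The triple $(\vD,\vE,\vF)$ is sufficient for $\atau(V)$ for every $V\in\A_p(\R^{\vn})$ of $\A_p$-dimension $\vec d$ if and only if, for every $\nu\in[k]$,
\[
D_\nu>\frac{n_\nu}\rho,\qquad D_\nu\succ\frac{n_\nu}{\rho_\nu}+\omega_\nu,\qquad
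E_\nu\succ\frac{n_\nu}2+s_\nu+n_\nu\tau_*+\omega_\nu,\qquad F_\nu>F_\nu^*.
\]
Here $\succ$ means $\ge$ if $0<\tau<1/p$ and $d_\nu>0$, and $>$ otherwise.
\end{theorem}

\begin{remark}
(i) We have $\rho\ge\rho_0$, and $n_\nu\tau_*+\omega_\nu<n_\nu\tau$ if $\tau>0$. Hence \cite[Theorem 7.12]{BCHYY} is strictly improved on both scales, for every weight and every $\tau>0$. For $\tau=0$, sufficiency is \cite[Theorem 7.10]{BCHYY}, which we use; the necessity includes the range $q<\min(1,p)$ left open in \cite[Remark 7.21]{BCHYY}.

(ii) If $d=0$ or $\tau\notin(0,1/p)$, then $n\tau_*+\omega=n\widehat\tau$, and \eqref{old} with $\widehat\tau$ in place of $\tau$ suffices. Otherwise $n\widehat\tau<d\tau$ and it does not suffice, even for $k=1$. There is no conflict with \cite{BHYY}, since cubes and open sets give different spaces in this range \cite[Theorem 9.12]{BCHYY}.

(iii) Take the Triebel--Lizorkin case with $\tau=1/p$ and all $q_\mu=q<1$. The condition on $\vD$ in Theorem \ref{dim} is $D>\max(n/q,\,n+d/p)$ if $k=1$, but $\vD>\vn/q+\vec d/p$ if $k\ge2$.
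\end{remark}

\section{Reduction to three positive operators}\label{s:reduction}

We first list the known results that we use, then study the jumps of the weight, and finally carry out the reduction.

\subsection{Known results}
For a non-negative sequence $v=\{v_R\}_{R\in\D}$, let $v_{\vj}:=\sum_{R\in\D_{\vj}}v_R\one_R$ and
\[
\|v\|_X:=\|\{v_{\vj}\}\|_X,\qquad\|v\|_{X^\tau}:=\sup_{\Rs\subset\D\ \mathrm{finite}}|\sh\Rs|^{-\tau}\|\one_{\Rs}v\|_X.
\]
By outer regularity and monotone convergence, this equals the supremum over open sets. Positive operators need only be tested on finitely supported sequences. An operator norm without a subscript refers to $X^\tau$. Let $A_R$ be reducing operators, so that $|A_Rz|\sim\|Vz\|_{\aveL^p(R)}$ and $\gamma(P,R)\sim|A_PA_R^{-1}|$.

\begin{enumerate}[(P1)]
\item The strong maximal operator is bounded on $X$ after all exponents are multiplied by a large number \cite[Theorem 4.7]{BCHYY}. Hence, replacing each $\one_R$ by $\one_{H_R}$, where $H_R\subset R$ and $|H_R|\gtrsim|R|$, gives a quasi-norm equivalent to $\|v\|_X$.
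\item $\|t\|_{\atau(V)}\sim\|\{2^{\vj_R\cdot\vs}|R|^{-1/2}|A_Rt_R|\}\|_{X^\tau}$, where $\vj_R$ is the level of $R$ \cite[Corollary 6.5]{BCHYY}.
\item The weights $V(\cdot,x')$ are in $\A_p(\R^n)$, uniformly for a.e.\ $x'$ \cite[Lemma 2.11]{BCHYY}. We only consider such $x'$. Thus every rectangle or slice $\Sigma$ satisfies
\begin{equation}\label{Ap}
\|\gamma(\cdot,\Sigma)\|_{\aveL^p(\Sigma)}+\|\gamma(\Sigma,\cdot)\|_{\aveL^{p'}(\Sigma)}\lesssim1.
\end{equation}
\item $\gamma(R,R\dotplus z)\lesssim1$ if $|z|_\infty\le1$, and $\gamma(R,R^{(l)})\lesssim2^{ld_\nu/p}$ if $V$ has $\A_p$-dimension $\vec d$ \cite[Lemma 2.20]{BCHYY}.
\item In one parameter, $\|\sup_{I\subset Q}\one_I\gamma(\cdot,I)\|_{\aveL^{p_+}(Q)}\lesssim1$ for some $p_+>p$, where all cubes are dyadic. If $p>1$, also $\|\sup_{I\subset Q}\one_I\gamma(I,\cdot)\|_{\aveL^{p'}(Q)}\lesssim1$. This is uniform on bounded subsets of $\A_p$; see \cite{FR21,Gol03} and \cite[Lemma 4.30, Proposition 4.40]{BCHYY}.
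\item For $\tau=0$, conditions \eqref{old} are sufficient, with all $q_\mu$ included in $\rho_0$ in the Triebel--Lizorkin case \cite[Theorem 7.10]{BCHYY}.
\end{enumerate}

\subsection{The jumps of the weight}
Write $\Delta(\Sigma,\Sigma'):=\gamma(\Sigma,\Sigma')\vee\gamma(\Sigma',\Sigma)$.

\begin{lemma}\label{jumps}
There is a constant $K\ge1$ with the following properties.
\begin{enumerate}[\rm(i)]
\item At least half of the cubes $J\in\ch_l(I)$ satisfy $\gamma_{x'}(J,I)\vee\gamma_{x'}(I,J)\le K$.
\item For $R=I\times R'$, the set $G(R):=\{x'\in R':\Delta(I\times\{x'\},R)\le K\}$ has measure at least $\frac{31}{32}|R'|$.
\item $\Lambda(\Bs_l(x'))\le2l$ for $l\ge K^2$.
\item $\gamma(S,R)\lesssim\fint_R\gamma(S,x)\,dx$ for rectangles $R\subset S$, and likewise for slices.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Ap} and Chebyshev's inequality, there is $K$ such that $\Delta(x,\Sigma)\le\sqrt K$ outside a proportion $\frac1{33}$ of any rectangle or slice $\Sigma$. Together with $\gamma(S,R)\le\gamma(S,x)\gamma(x,R)$, this gives (iv). If $\Sigma'\subset\Sigma$ and $\Delta(\Sigma',\Sigma)>K$, then $\Delta(x,\Sigma)>\sqrt K$ on a proportion at least $\frac{32}{33}$ of $\Sigma'$. So disjoint cells $\Sigma'$ of this kind cover at most $\frac1{32}$ of $\Sigma$. This proves (i) and (ii).

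For (iii), work on the slice and declare a given $Q$ to be a stopping cube. Inside each stopping cube $S$, the next ones are the maximal $J$ with $\Delta(J,S)>K$. By what we just proved, the stopping cubes have total measure at most $2|Q|$. Suppose that $J\subset Q$ and none of $J,\ldots,J^{(l-1)}$ is a stopping cube. Then $J$ and $J^{(l)}$ lie in the same minimal stopping cube, so $\gamma_{x'}(J,J^{(l)})\le K^2\le l$. The other cubes $J\subset Q$ have total measure at most $2l|Q|$.
\end{proof}

Whenever $\Bs_l$ is used, we assume that $l\ge K^2$. For any family with $\Lambda(\Fs)\le L$, put
\begin{equation}\label{H}
H(I):=\Big\{y\in I:\sum_{J\in\Fs,\,J\subset I}\one_J(y)\le2L\Big\},\qquad I\in\Fs.
\end{equation}
Then $|H(I)|\ge|I|/2$, and each point lies in at most $2L$ of these sets. For $\Fs=\Bs_l(x')$ and $L=2l$, we denote them by $H_{x'}(J)$.

Call $P=J\times P'$ \emph{bad} if $\gamma(P,P^{(l)})>K^2l$. For any $P$, we have
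\begin{equation}\label{slice}
\gamma(P,P^{(l)})\le K^2\gamma_{x'}(J,J^{(l)})\quad\text{if }x'\in G(P)\cap G(P^{(l)}).
\end{equation}
For bad $P$ we may therefore define
\[
H_P:=\{x:x'\in G(P)\cap G(P^{(l)}),\ x_\nu\in H_{x'}(J)\}.
\]
These sets satisfy:
\begin{equation}\label{HP}
|H_P|\gtrsim|P|,\text{ and the bad $P$ with $x\in H_P$ have at most $4l$ different factors $J$.}
\end{equation}

We record two consequences for $\sigma$. If $c_l(\cdot\,;x')>0$ on $\Fs$, then each $I\in\Fs$ has a descendant in $\Bs_l(x')\cap\ch_l(I)$, so $\Lambda(\Fs)\le2lN$. The function $\sigma$ is non-decreasing, and hence
\begin{equation}\label{sigmat}
0\le\sigma(r)\le\sigma(t)\le\sigma(r)+n\Big(\frac1r-\frac1t\Big).
\end{equation}
Next, in Definition \ref{sigma} we may pass to a subfamily and assume that $\Fs$ lies in a cube $Q$ with $\sum_{\Fs}|I|=\Lambda(\Fs)|Q|$. Let $g$ be the maximum of $\gamma_{x'}(J,J^{(l)})\one_J$ over all $J\in\Bs_l(x')$ with $J^{(l)}\in\Fs$. For $r<\infty$, the sets $H_{x'}(J)$ give
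\begin{equation}\label{g}
\Lambda(\Fs)\min_{I\in\Fs}c_l(I;x')^r\le\frac1{|Q|}\sum_{I\in\Fs}|I|c_l(I;x')^r\le8l\fint_Qg^r.
\end{equation}

\subsection{The three operators}
In the direction $\nu$, let $e:=E-s-\frac n2$, $f:=F+s-\frac n2$, and
\begin{gather*}
(\sU_lv)_P:=\gamma(P,P^{(l)})v_{P^{(l)}},\qquad(\sC_lv)_S:=\frac1N\sum_{R\in\ch_l(S)}\gamma(S,R)v_R,\\
(\sT_Dv)_P:=\sum_{z\in\Z^n}(1+|z|)^{-D}\gamma(P,P\dotplus z)v_{P\dotplus z}.
\end{gather*}
A superscript $0$ means that $\gamma$ is replaced by $1$. Entrywise, $\sU_{l+h}\le\sU_l\sU_h$ and $\sC_{l+h}\le\sC_l\sC_h$.

\begin{lemma}\label{reduce}
The triple $(\vD,\vE,\vF)$ is sufficient for $\atau(V)$ if and only if, in each direction, $\sT_D$ is bounded on $X^\tau$ and
\[
\|\sU_l\|\lesssim2^{e'l},\qquad\|\sC_l\|\lesssim2^{f'l}\qquad\text{for some }e'<e\text{ and }f'<f.
\]
\end{lemma}

\begin{proof}
Let $\sK$ be the positive matrix with entries $b^{\vD\vE\vF}_{PR}2^{(\vj_P-\vj_R)\cdot(\vs+\vn/2)}\gamma(P,R)$. By (P2), its boundedness on $X^\tau$ implies sufficiency. Conversely, fix $i,i'\in[m]$ and choose $b_{PR}$ of modulus $b^{\vD\vE\vF}_{PR}$ with $b_{PR}(A_PA_R^{-1})_{i'i}\ge0$. Apply this matrix to the sequence whose entry $t_R$ is the $i$-th column of $2^{-\vj_R\cdot\vs}|R|^{1/2}v_RA_R^{-1}$. Summing over $i$ and $i'$ shows that sufficiency implies the boundedness of $\sK$.

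Let $\sK_\nu$ keep only the entries of $\sK$ for which $P$ and $R$ agree outside the direction $\nu$. Submultiplicativity of $\gamma$ gives $\sK_\nu\le\sK\le\sK_1\cdots\sK_k$. With $\sU:=\sum_{l\ge0}2^{-el}\sU_l$ and $\sC:=\sum_{l\ge0}2^{-fl}\sC_l$, it also gives
\[
\sU+\sT_D+\sC\lesssim\sK_\nu\lesssim\sU\sT_D\sC.
\]
So sufficiency is equivalent to the boundedness of $\sU$, $\sT_D$, and $\sC$ in each direction. If $\sU$ is bounded, then $(l+1)2^{-el}\sU_l\le\sU^2$ shows that $\|2^{-el}\sU_l\|\to0$. By submultiplicativity the decay is exponential. The converse follows by summing a geometric series, and $\sC$ is treated in the same way.
\end{proof}

Let $(\sN v)_P:=\sum_{|z|_\infty\le1}v_{P\dotplus z}$. It is bounded on $X$ by (P1). It is also bounded on $X^\tau$, since the strong maximal inequality shows that adding neighbours enlarges a shadow by a bounded factor. If $|z|_\infty\le2^l$, then $P^{(l)}$ and $(P\dotplus z)^{(l)}$ are equal or adjacent. By (P4),
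\begin{equation}\label{TD}
\sT_D\lesssim\sum_{l\ge0}2^{-l(D-n)}\sU_l\sN\sC_l.
\end{equation}
Finally, passing to descendants preserves a shadow. Passing to $l$-th ancestors multiplies its measure by at most $N$, by the weak type $(1,1)$ of the dyadic maximal operator in $x_\nu$. Thus
\begin{equation}\label{trivial}
\|\sC_l\|\le\|\sC_l\|_{X\to X},\qquad\|\sU_l^0\|\le N^\tau.
\end{equation}
In particular, each $\sU_l$ and $\sC_l$ is bounded.

\section{The supremum over open sets}\label{s:open}

Let $\cL$ be $L^p$ if $\tau=0$, the space $L^{r,\infty}$ if $0<\tau<1/p$, and $L^\infty$ if $\tau\ge1/p$. Write $\cG v(x):=\|\{v_{\vj}(x)\}\|_{\ell^{\vq}}$.

\begin{lemma}\label{lorentz}
Let $X=L^p\ell^{\vq}$.
\begin{enumerate}[\rm(i)]
\item If $0<\tau<1/p$, then $\|v\|_{X^\tau}\sim\|\cG v\|_{L^{r,\infty}}$.
\item In this case, a positive matrix of norm at most $M$ on $L^{r_0}\ell^{\vq}$ and $L^{r_1}\ell^{\vq}$, where $r_0<r<r_1<\infty$, has norm $\lesssim M$ on $X^\tau$.
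\item If $0<\tau\le1/p$ and $p<u<r$, then $X^\tau=(L^u\ell^{\vq})^{1/u-1/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Kolmogorov's inequality $\|\one_\Omega h\|_{L^u}\lesssim|\Omega|^{1/u-1/r}\|h\|_{L^{r,\infty}}$ for $u<r$. It gives ``$\lesssim$'' in (i). Let $v$ be finitely supported, $B:=\|\cG v\|_{L^{r,\infty}}$, and $\Omega:=\{\cG v>\lambda\}$. Let $v^1$ be the part of $v$ on the rectangles with $|R\cap\Omega|>|R|/2$, and $v^2:=v-v^1$. The shadow of these rectangles has measure $\lesssim|\Omega|\le(B/\lambda)^r$. By Kolmogorov's inequality for $v^1$ and by (P1) for $v^2$,
\[
\|\cG v^1\|_{L^{r_0}}^{r_0}\lesssim B^r\lambda^{r_0-r},\qquad\|\cG v^2\|_{L^{r_1}}^{r_1}\lesssim\int_{\Omega^c}(\cG v)^{r_1}\lesssim B^r\lambda^{r_1-r}.
\]
If $\|v\|_{X^\tau}=1$, then also $\|\cG v^1\|_{L^p}^p\lesssim|\Omega|^{\tau p}\le(B/\lambda)^{r-p}$. Estimating $|\{\cG v>A\lambda\}|$ by Chebyshev's inequality and taking the supremum over $\lambda$, we get
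\[
B^r\lesssim A^{r-p}B^{r-p}+A^{r-r_1}B^r.
\]
A large $A$ yields $B\lesssim1$, proving (i). The first display and Chebyshev's inequality then prove (ii).

For $r<\infty$, (iii) follows from (i). For $r=\infty$, take $u<u_1<\infty$. By (i),
\[
\|\cG(\one_{\Rs}v)\|_{L^{u_1,\infty}}\sim\|\one_{\Rs}v\|_{X^{1/p-1/u_1}}\le|\sh\Rs|^{1/u_1}\|v\|_{X^{1/p}}.
\]
Kolmogorov's inequality gives one inclusion and H\"older's inequality the other.
\end{proof}

On a single level the two choices of $X$ agree. Hence, for all $\tau$,
\begin{equation}\label{onelevel}
\|v\|_{X^\tau}\sim2^{\tau_*\vj\cdot\vn}\|v_{\vj}\|_{\cL}\quad\text{if $v$ is supported on $\D_{\vj}$};
\end{equation}
for $\tau\notin(0,1/p)$ this is immediate. In particular, (iii) has an analogue for $X=\ell^\infty L^p$.

\begin{lemma}\label{super}
Let $\tau>1/p$ and $\alpha_{\vj}(v):=\sup_{R\in\D_{\vj}}|R|^{-\tau_*}v_R$. Then $\|v\|_{X^\tau}\sim\Phi(\alpha(v))$, where $\Phi$ is a monotone, translation-invariant quasi-norm for sequences on $\Z^k$.
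\end{lemma}

\begin{proof}
In the Triebel--Lizorkin case take $\Phi:=\|\cdot\|_{\ell^\infty}$. Single rectangles give ``$\gtrsim$''. Conversely, let $q\le\min\vq$ satisfy $q\tau<1$. Then
\[
\sum_{R\subset\Omega}|R|^{q\tau_*}\one_R(x)\le\sum_{R\ni x}|R|^{q\tau_*}\langle\one_\Omega\rangle_R\lesssim\int_\Omega\prod_{\mu=1}^k|x_\mu-y_\mu|^{n_\mu(q\tau_*-1)}dy.
\]
By the Hardy--Littlewood--Sobolev inequality in each variable, the $L^{p/q}$ norm of this is $\lesssim|\Omega|^{q\tau}$, as required.

In the Besov case take
\[
\Phi(\alpha):=\sup_{\mathcal J\subset\Z^k\ \mathrm{finite}}\Big(\sum_{\vj\in\mathcal J}2^{-\vj\cdot\vn}\Big)^{-\tau}\big\|\{2^{-\tau\vj\cdot\vn}\alpha_{\vj}\}_{\vj\in\mathcal J}\big\|_{\ell^{\vq}}.
\]
One rectangle from each level in $\mathcal J$ gives ``$\gtrsim$''. Conversely, let $\Rs$ be finite and $\Omega_{\vj}:=\sh(\Rs\cap\D_{\vj})$. Let $\mathcal J_h$ consist of the levels with $2^h\le\#(\Rs\cap\D_{\vj})<2^{h+1}$. Rectangles of levels $\vi$ and $\vj$ satisfy $|R\cap S|\le2^{-|\vi-\vj|/2}(|R||S|)^{1/2}$. So
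\[
|\Omega_{\vi}\cap\Omega_{\vj}|\le\min\big(1,2^{h+1-|\vi-\vj|/2}\big)\big(|\Omega_{\vi}||\Omega_{\vj}|\big)^{1/2},\qquad\vi,\vj\in\mathcal J_h.
\]
By Schur's test, $\|\sum_{\mathcal J_h}\one_{\Omega_{\vj}}\|_{L^2}^2\lesssim(1+h)^k\sum_{\mathcal J_h}|\Omega_{\vj}|$. The Cauchy--Schwarz inequality now gives $\sum_{\mathcal J_h}|\Omega_{\vj}|\lesssim(1+h)^k|\sh\Rs|$. The levels in $\mathcal J_h$ therefore contribute at most a constant times
\[
2^{h/p}\big[2^{-h}(1+h)^k|\sh\Rs|\big]^\tau\Phi(\alpha(v))
\]
to $\|\one_{\Rs}v\|_X$. This decays geometrically in $h$.
\end{proof}

\section{Sufficiency}\label{s:suff}

For $\tau=0$, Theorem \ref{main}(i) follows from (P6). For $\tau>0$, it follows from Lemma \ref{reduce}, \eqref{TD}, and the next proposition, whose proof occupies this section.

\begin{proposition}\label{upper}
If $\tau>0$, then
\[
\|\sC_l\|\lessapprox N^{\frac1\rho-1-\tau_*},\qquad\|\sU_l\|\lessapprox N^{\tau_*}2^{l\sigma(a_\nu^*)},\qquad\|\sU_l\sN\sC_l\|\lessapprox2^{l(D^*-n)}.
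\]
\end{proposition}

\subsection{The cases that involve only $\sigma(r)$}\label{ss:easy}
Averaging \eqref{slice} over $x'$, we obtain
\[
\Gamma_l:=\sup_{S\in\D}\Big(\frac1N\sum_{P\in\ch_l(S)}\gamma(P,S)^r\Big)^{1/r}\lesssim l+\esssup_{x'}\sup_Ic_l(I;x')\lessapprox2^{l\sigma(r)}.
\]
Outside the Triebel--Lizorkin case with $\tau<1/p$, we have $a_\mu^*=r$ for $\mu\le k$, and so
\[
D^*=\max\{n/\rho,\ n/\rho_\nu+\sigma(r)\}.
\]

\emph{The case $\tau>1/p$.} By Lemma \ref{jumps}(iv) and \eqref{Ap}, the row sums of $\sC_l$ are bounded. Lemma \ref{super} gives $\|\sC_l\|\lesssim N^{-\tau_*}$ and $\|\sU_l\|\lesssim N^{\tau_*}\Gamma_l$. Since $\rho=\rho_\nu=1$, all three bounds follow. From now on, $\tau\le1/p$.

\emph{The operator $\sC_l$.} By (P6), Lemma \ref{reduce} for $\tau=0$, and \eqref{trivial}, we have $\|\sC_l\|\lessapprox N^{1/\rho_0-1}$. This is the claim, unless $p<1$ and $X$ is $L^p\ell^{\vq}$ or $\ell^\infty L^p$. In those cases, $\sC_l\lesssim\sC_l^0$ by Lemma \ref{jumps}(iv) and \eqref{Ap}. Lemma \ref{lorentz}(iii) lets us apply the unweighted bound with any $u\in(p,r)$ in place of $p$. Letting $u\uparrow r$ proves the claim for both scales.

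Let $\sU_l^\flat v$ be the restriction of $\sU_lv$ to the bad rectangles, so that
\begin{equation}\label{split}
\sU_l\le K^2l\,\sU_l^0+\sU_l^\flat.
\end{equation}
In each case below we shall see that $\|\sU^0_l\|\lessapprox1$. The first term of \eqref{split} then contributes $\lessapprox N^{1/\rho-1}$ to $\|\sU_l\sN\sC_l\|$, which is acceptable.

\emph{The Besov case.} Let $\Rs$ be finite and $\theta\in\{1,\frac12,\ldots,\frac1N\}$. Let $\Ss_\theta$ consist of those $S$ for which the proportion of $\ch_l(S)$ belonging to $\Rs$ is in $(\theta/2,\theta]$. Let $\Rs_\theta:=\{P\in\Rs:P^{(l)}\in\Ss_\theta\}$. H\"older's inequality on each $S$ gives
\begin{equation}\label{holder}
\|\one_{\Rs_\theta}\sU_lw\|_X\le\Gamma_l\theta^\tau\|\one_{\Ss_\theta}w\|_X.
\end{equation}
By the weak type $(1,1)$ in $x_\nu$, we have $|\sh\Ss_\theta|\le2\theta^{-1}|\sh\Rs|$. There are $O(l)$ values of $\theta$, so $\|\sU_l\|\lessapprox\Gamma_l$, and likewise $\|\sU_l^0\|\lessapprox1$.

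If $\rho=\rho_\nu$, the third bound is the product of the first two. Otherwise $p<1$, and $q_\nu$ is the only finite component of $\vq$. To compute $\|\sU_l^\flat w\|_{X^\tau}$, it then suffices to use families $\Rs$ of bad rectangles with at most one level $\vj$ for each value of $j_\nu$. For these, \eqref{HP} gives $\sum_{\Rs}|P|\lesssim l|\sh\Rs|$. If $\Ss$ consists of the members of $\Ss_\theta$ and their neighbours, then
\[
\varsigma:=\sum_{S\in\Ss}|S|\lesssim l\theta^{-1}|\sh\Rs|.
\]
For $\alpha\in\{1,\frac12,\ldots,\frac1N\}$, let $v_S^\alpha$ be the $\alpha N$-th largest value of $v$ on $\ch_l(S)$. Since $\sC_l\lesssim\sC_l^0$, we have $\sC_lv\lesssim\sum_\alpha\alpha v^\alpha$. Test $\|v\|_{X^\tau}$ on the family formed by the $\alpha N$ descendants of each $S\in\Ss$ where $v$ is largest. This gives $\alpha^{1/p}\|\one_{\Ss}v^\alpha\|_X\le(\alpha\varsigma)^\tau\|v\|_{X^\tau}$. Hence
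\[
\|\one_{\Ss_\theta}\sN\sC_lv\|_X\lessapprox\max_\alpha\alpha^{1-\frac1r}\varsigma^\tau\|v\|_{X^\tau}=N^{\frac1{\rho_\nu}-1}\varsigma^\tau\|v\|_{X^\tau}.
\]
With \eqref{holder}, we conclude that $\|\sU_l^\flat\sN\sC_l\|\lessapprox\Gamma_lN^{1/\rho_\nu-1}$.

\emph{The Triebel--Lizorkin case with $\tau=1/p$.} Lemma \ref{lorentz}(iii) and \eqref{trivial} give $\|\sU_l^0\|\lesssim N^{1/u}$ for all large $u$. So $\|\sU_l^0\|\lessapprox1$ and $\|\sU_l\|\lessapprox\Gamma_l$. Again we are done unless $\rho<\rho_\nu$, in which case $q_\nu<1$. Let $\widetilde X$ be $X$ with $q_\nu$ replaced by $1$. By (P1) and \eqref{HP}, sequences supported on bad rectangles satisfy $\|w\|_X\lesssim l^C\|w\|_{\widetilde X}$. The first two bounds, applied to $\widetilde X$, yield
\[
\|\sU_l^\flat\sN\sC_lv\|_{X^\tau}\lessapprox\|\sU_l\sN\sC_lv\|_{\widetilde X^\tau}\lessapprox\Gamma_lN^{\frac1{\rho_\nu}-1}\|v\|_{\widetilde X^\tau}\le\Gamma_lN^{\frac1{\rho_\nu}-1}\|v\|_{X^\tau}.
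\]

\subsection{An embedding for iterated sequence spaces}
The remaining case needs the following inequality on $\R^n$. Let $W:=\ell^{b_1}(\cdots(\ell^{b_k}))$, with any infinite exponents last, and let $W'$ be $W$ without its $\nu$-th factor. Given $u\in(0,\infty)$, set $b_0:=u$, $b_{k+1}:=1$, and
\[
\Psi_u(L):=\max_{0\le\mu\le k+1}N^{\frac1{b_\mu}-1}L^{\frac1u-\frac1{\max(b_0,\ldots,b_{\mu\wedge\nu})}},\qquad L\ge1.
\]
This function is non-decreasing and at least $1$.

\begin{lemma}\label{embed}
Let $v=\{v_j\}_{j\in\Z}$ be a finite sequence of non-negative functions $v_j:\R^n\to W'$, with $v_j$ constant on the cubes of level $j+l$. Regard $v$ as $W$-valued, with $j$ as the $\nu$-th index. If $\Fs$ is finite and $\Lambda(\Fs)\le L$, then
\begin{equation}\label{emb}
\Big(\sum_{I\in\Fs}|I|\,\|\langle\beta_{j_I}v_{j_I}\rangle_I\|_{W'}^u\Big)^{1/u}\lesssim(l\log2L)^C\,\Psi_u(L)\|v\|_{L^u(W)}
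\end{equation}
in each of the following situations:
\begin{enumerate}[\rm(a)]
\item $\beta_j\equiv1$;
\item $u>1$, the scalar functions $\beta_j\ge0$ are constant on the cubes of level $j+l$, and for every dyadic $Q$ we have $\|\sup_{j\ge j_Q}\beta_j\|_{\aveL^{u'}(Q)}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the cost of a power of $l$, we restrict all $j$ to one residue class modulo $l$. In this proof, $\lesssim$ may hide powers of $\log2L$. Put $m_I(v):=\|\langle\beta_{j_I}v_{j_I}\rangle_I\|_{W'}$ and $b:=\min_{\mu\ne\nu}b_\mu\le\min(1,u)$. The $b$-triangle inequality in $W'$ and H\"older's inequality give
\begin{equation}\label{single}
m_I(v)\le N^{\frac1b-1}\|\beta_{j_I}v_{j_I}\|_{\aveL^b(I;W')}\le\Psi_u(1)\|v_{j_I}\|_{\aveL^u(I;W')}.
\end{equation}

\emph{Step 1.} We show that \eqref{emb} follows from this statement:
\begin{equation}\label{star}
\begin{gathered}
\text{if $\|v(y)\|_W\le1$ for all $y$, and $m_I(v)\ge\lambda$ on a non-empty $\Fs'\subset\Fs$,}\\
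\text{then }\lambda\Lambda(\Fs')^{1/u}\lesssim\Psi_u(L).
\end{gathered}
\end{equation}
Assume \eqref{star} and take such a bounded $v$. Then $m_I(v)\lesssim\Psi_u(L)$ on $\Fs$. For any set $O$, the cubes $I\in\Fs$ inside $O$ with $m_I(v)\ge\lambda$ have total measure $\lesssim\min\{L,(\Psi_u(L)/\lambda)^u\}|O|$. Integrating in $\lambda$, we get
\begin{equation}\label{atom}
\sum_{I\in\Fs,\,I\subset O}|I|m_I(v)^u\lesssim\Psi_u(L)^u|O|.
\end{equation}

For a general $v$, let $h_j:=\|\{v_i\}_{i\le j}\|_W$, which increases to $h:=\|v\|_W$. Put $v_j':=v_j\one_{\{h_j>2h_{j-l}\}}$ and $v'':=v-v'$. Since $\sum_j\|v_j'\|_{W'}^u\lesssim h^u$ pointwise, \eqref{single} proves \eqref{emb} for $v'$.

The function $h_{j-l}$ is constant on each $I$ of level $j$. If this constant is zero, then $m_I(v'')=0$. If it lies in $(2^{i-1},2^i]$, then $I\subset O_i:=\{h>2^{i-1}\}$ and $m_I(v'')\le m_I(v^i)$, where $v^i_j:=v_j\one_{\{h_j\le2^{i+1}\}}$. As $\|v^i\|_W\le2^{i+1}$ everywhere, \eqref{atom} gives
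\[
\sum_{I\in\Fs}|I|m_I(v'')^u\lesssim\Psi_u(L)^u\sum_{i\in\Z}2^{iu}|O_i|\lesssim\Psi_u(L)^u\|h\|_{L^u}^u.
\]

\emph{Step 2.} Suppose that (a) is known for one exponent $a$. We deduce \eqref{star} in two situations: for $a=b_1$, any $u$, and $\beta\equiv1$; and for $a=1$ under (b). Let $L':=\Lambda(\Fs')$ be attained at the cube $Q$. In both situations $\{\one_Q\beta_jv_j\}_{j\ge j_Q}$ has $L^a(W)$ quasi-norm at most $|Q|^{1/a}$. Applying (a) to it, we get $\lambda(L')^{1/a}\lesssim\Psi_a(L')$. It remains to note that
\[
(L')^{\frac1u-\frac1a}\Psi_a(L')\le\Psi_u(L').
\]
For $\mu\ge1$ this holds term by term, because $\max(a,b_1,\ldots,b_{\mu\wedge\nu})\le\max(u,b_1,\ldots,b_{\mu\wedge\nu})$. The term $\mu=0$ on the left equals the term $\mu=1$ if $a=b_1$, and is at most $1$ if $a=1<u$.

\emph{Step 3.} We prove (a) by induction on $\nu$. If $b_1=\infty$, then $W=\ell^\infty$. In \eqref{star} we then have $\lambda\le1$ and $L^{1/u}\le\Psi_u(L)$, so \eqref{star} holds. If $b_1<\infty$, Steps 1 and 2 reduce (a) to the exponent $u=b_1$. For $\nu=1$, this case follows by summing \eqref{single}. For $\nu>1$, apply the inductive hypothesis to $\ell^{b_2}(\cdots(\ell^{b_k}))$ for each value of the first index, and sum the $u$-th powers; the function $\Psi_u$ is the same for both spaces. This proves (a), and (b) follows by Steps 2 and 1.
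\end{proof}

\subsection{The Triebel--Lizorkin case with $0<\tau<1/p$}
Here $\|\sU_l^0\|\lesssim1$ by Lemma \ref{lorentz}(i), so only $\sU_l^\flat$ and $\sU_l^\flat\sN\sC_l$ remain. By Lemma \ref{lorentz}(ii), it suffices to prove the required bounds on $L^u\ell^{\vq}$ for $u>p$ close to $r$. We may allow an extra factor $N^{C|1/u-1/r|}$, with $C$ independent of $u$.

Let $W'$ be $\ell^{\vq}$ without its $\nu$-th factor. For a sequence $w$, let $w_I(x')\in W'$ be the array of the numbers $w_{I\times R'}$ with $R'\ni x'$. Define $c_{l,u}$ as $c_l$, with $u$ in place of $r$. By (P1), \eqref{HP}, and \eqref{slice},
\begin{equation}\label{sliced}
\|\sU_l^\flat w\|_{L^u\ell^{\vq}}^u\lessapprox\int\sum_I|I|c_{l,u}(I;x')^u\|w_I(x')\|_{W'}^u\,dx'.
\end{equation}
Fix $x'$. The non-zero values of $c_{l,u}$ lie in $[N^{-1/u},N^{1/p}]$. We may thus split the sum into $O(l)$ families $\Fs$, on each of which $c_{l,u}$ is comparable to a constant $c$. Let $L:=\Lambda(\Fs)\le2lN$. The ratio of $c_{l,u}$ and $c_l$ is at most $N^{|1/u-1/r|}$. Up to the permitted factor, Definition \ref{sigma} therefore gives
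\begin{equation}\label{cL}
cL^{\frac1r-\frac1t}\lessapprox2^{l\sigma(t)}\quad\text{for each }t\ge r,
\end{equation}
and we may exchange $u$ and $r$ in powers of $L$ and $N$.

Take $t=a_\nu^*\ge\max(q_1,\ldots,q_\nu)$. The sets \eqref{H} and H\"older's inequality show that
\[
\sum_{I\in\Fs}|I|\|w_I(x')\|_{W'}^u\lesssim L^{(1-\frac ut)_+}\int\big\|\{\|w_I(x')\|_{W'}\}_{I\ni x_\nu}\big\|_{\ell^t}^udx_\nu.
\]
By Minkowski's inequality, the last $\ell^t$ quasi-norm is at most $\cG w(x)$. With \eqref{cL}, this proves the bound for $\sU_l$.

For the last bound, fix $|z|_\infty\le1$ and let $w_S:=(\sC_lv)_{\widetilde S}$, where $\widetilde S:=S\dotplus z=\widetilde I\times S'$. For each $R=J\times S'\in\ch_l(\widetilde S)$, Lemma \ref{jumps}(ii) gives $\gamma(\widetilde S,R)\le K^2\gamma_{x'}(\widetilde I,J)$ outside $\frac1{16}$ of $S'$. By Chebyshev's inequality, outside $\frac18$ of $S'$ the exceptional $R$ carry at most half of the sum defining $w_S$. There we have
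\[
w_S\le\frac{2K^2}N\sum_{J\in\ch_l(\widetilde I)}\gamma_{x'}(\widetilde I,J)v_{J\times S'}.
\]
Remove the excluded $x'$ from the sets $H_P$ with $P^{(l)}=S$; this preserves \eqref{HP}. Then \eqref{sliced} holds with $w_I(x')$ replaced by $\langle\beta_jv_j\rangle_{\widetilde I}$, where $j=j_I$ and
\[
v_j:=\sum_{j_J=j+l}v_J(x')\one_J,\qquad\beta_j:=\sum_{j_J=j+l}\gamma_{x'}(J^{(l)},J)\one_J.
\]
If $p\le1$, then $\beta_j\lesssim1$. If $p>1$, then Lemma \ref{jumps}(iv), (P5), and the maximal inequality in $L^{p'}$ give $\|\sup_{j\ge j_Q}\beta_j\|_{\aveL^{p'}(Q)}\lesssim1$, and $u'<p'$. So Lemma \ref{embed} applies to the family $\{\widetilde I:I\in\Fs\}$, whose Carleson constant is at most $3^nL$.

We use it with $b_\mu:=q_\mu$ for $\mu\in[k]\setminus\{\nu\}$ and $b_\nu:=a^*_\nu\ge q_\nu$, so that $\|\cdot\|_W\le\|\cdot\|_{\ell^{\vq}}$. By \eqref{cL}, the resulting constant is, up to the permitted factor,
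\[
c\,\Psi_r(L)\lessapprox\max_{0\le\mu\le k+1}2^{l[n/b_\mu-n+\sigma(a^*_{\mu\wedge\nu})]}.
\]
By \eqref{sigmat}, the term $\mu=\nu$ is at most the term $\mu=0$. The others are at most $2^{l(D^*-n)}$ by \eqref{thr}. Integration in $x'$ completes the proof of Proposition \ref{upper}, and hence of Theorem \ref{main}(i).\qed

\section{Necessity}\label{s:nec}

We freeze the weight in the variables $x'$. The levels in those directions are then free, and we use them to label independent test sequences.

\subsection{Freezing and copying}
Let $\mathsf A$ be one of $\sU_l,\sC_l,\sT_D$. Define $\mathsf A^{x'}$ by replacing each $\gamma(J\times R',I\times R')$ with $\gamma_{x'}(J,I)$. It acts on the factor $I$ only.

\begin{lemma}\label{freeze}
For a.e.\ $x'$, the compression of $\mathsf A^{x'}$ to the rectangles $I\times R'$ with $R'$ inside the unit cube has norm at most $\|\mathsf A\|$. So does the compression of $\mathsf A^0$ to the rectangles inside $[0,1)^{\vn}$.
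\end{lemma}

\begin{proof}
Let $x'$ be a Lebesgue point of $y'\mapsto\fint_I|V(y,y')z|^pdy$ for all dyadic $I$ and all $z$ in a countable dense set. Let $\phi_h$ be the dilation and translation taking the unit cube onto the dyadic cube of edge-length $2^{-h}$ that contains $x'$. Then
\[
\liminf_{h\to\infty}\gamma(J\times\phi_hR',I\times\phi_hR')\ge\gamma_{x'}(J,I).
\]
Transport by $\phi_h$ multiplies all $X^\tau$ quasi-norms by the same constant. The first claim follows by letting $h\to\infty$ on finite sequences. For the second, differentiate in all the variables.
\end{proof}

Let $\mu\in[k]$ and $h\ge1$; in the next construction, descendants are taken in the direction $\mu$. Fix a level $\vj$ and a function $\phi\ge0$ of bounded support that is constant on the $h$-th descendants of each $S\in\D_{\vj}$. For $i\ge0$, let $\phi_i$ be a rescaled copy of $\phi|_S$ on every $ih$-th descendant of every such $S$. Let $\Theta_M\phi$ be the sequence that equals $\phi_i$ on the level of the $(i+1)h$-th descendants for $0\le i<M$, and vanishes elsewhere.

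\begin{lemma}\label{copies}
Let $\tau\le1/p$, $q:=q_\mu<\infty$, and $w:=\sum_{S\in\D_{\vj}}\|\phi\|_{\aveL^{a_\mu}(S)}\one_S$. Then
\[
\|\Theta_M\phi\|_{X^\tau}\sim M^{1/q}\|w\|_{\cL}
\]
for all sufficiently large $M$, with constants independent of $\phi$ and $h$.
\end{lemma}

\begin{proof}
On each $ih$-th descendant of $S$, the functions $\phi_i,\phi_{i+1},\ldots$ are independent and distributed as $\phi|_S$. For ``$\gtrsim$'', test on all the rectangles inside a union of members of $\D_{\vj}$ and use \eqref{onelevel}. In the Triebel--Lizorkin case, use also the law of large numbers.

Conversely, let $\Rs$ be a finite family on the $M$ levels concerned, with shadow $\Omega$. Let $\Omega^i$ be the shadow of its part on the first $i+1$ levels, and $O_i:=\Omega^i\setminus\Omega^{i-1}$ with $\Omega^{-1}:=\varnothing$. Note that $\phi_i\le C_hw$.

In the Triebel--Lizorkin case, $\cG(\one_{\Rs}\Theta_M\phi)^q\le\phi_i^q+\sum_{i<i'\le i+M}\phi_{i'}^q$ on $O_i$. This set is a union of $(i+1)h$-th descendants. By the law of large numbers for bounded variables,
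\[
\int_{O_i}\cG(\one_{\Rs}\Theta_M\phi)^p\lesssim M^{p/q}\int_{O_i}w^p
\]
for large $M$, uniformly in $i$ and $\Rs$. In the Besov case, $\int_{\Omega^i}\phi_i^p\le\int_{\Omega^{i-1}}w^p+C_h^p\int_{O_i}w^p$, and hence
\[
\|\one_{\Rs}\Theta_M\phi\|_X\lesssim\big(M^{1/q}+C_hM^{(1/q-1/p)_+}\big)\|\one_\Omega w\|_{L^p}.
\]
In both cases we conclude by $\|\one_\Omega w\|_{L^p}\lesssim|\Omega|^\tau\|w\|_{\cL}$.
\end{proof}

\begin{remark}\label{labels}
Suppose that $\mu\ne\nu$ in Lemma \ref{copies}. Take functions $v^1,\ldots,v^{2^{hn_\mu}}$ of $x_\nu$, constant on the cubes of one level. Let $\phi(x):=v^i(x_\nu)$ when $x'$ is in the unit cube and $x_\mu$ is in the $i$-th of the $h$-th descendants of $[0,1)^{n_\mu}$. The operators of Lemma \ref{freeze} commute with $\Theta_M$. On one-level sequences, they are therefore bounded for the quasi-norm of $\cL(\ell^{a_\mu})$, with bound $\lesssim\|\mathsf A\|$.
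\end{remark}

\subsection{The conditions without the weight}

\begin{lemma}\label{unweighted}
We have $\|\sC_l\|\gtrsim N^{1/\rho-1-\tau_*}$. If $\sT_D$ is bounded, then $D>n/\min(1,r,a_\nu)$.
\end{lemma}

\begin{proof}
By Lemma \ref{freeze}, we may test $\sC_l^0$ and $\sT^0_D$ inside $S:=[0,1)^{\vn}$. The indicator of $\ch_l(S)$ and \eqref{onelevel} give $\|\sC_l\|\gtrsim N^{-\tau_*}$ and $\sum_z(1+|z|)^{-D}<\infty$. This settles the case $\tau>1/p$, so let $\tau\le1/p$.

Suppose that $r<\infty$. A single descendant gives $\|\sC_l\|\gtrsim N^{1/r-1}$, and it gives $D>n/r$ if $\tau=0$. If $\tau>0$, convolution with $(1+|z|)^{-D}$ is bounded on $\ell^{r,\infty}(\Z^n)$. Apply it to $\sum_{i\le M}i^{-1/r}\delta_{z_i}$ with widely separated $z_i$, which has quasi-norm $1$. If $D\le n/r$, the result is at least $M^{-1/r}$ at $\gtrsim M\log M$ points, a contradiction.

It remains to treat $\mu\in[k]$ with $a_\mu<r$; then $q_\mu<\infty$. If $\mu\ne\nu$, use Remark \ref{labels}, taking for the $v^i$ the indicators of the $N$ descendants. This gives $\|\sC_l\|\gtrsim N^{1/a_\mu-1}$. If $\mu=\nu$, use Lemma \ref{copies} with $h=l$ and $\phi=\one_P$, where $P$ is a corner member of $\ch_l(S)$. Then $\|\Theta_M\phi\|_{X^\tau}\sim M^{1/q_\nu}N^{-1/a_\nu}$, while $\sC_l^0\Theta_M\phi=N^{-1}$ on $M$ full levels in $S$. So $\|\sC_l\|\gtrsim N^{1/a_\nu-1}$. Also $\sT_D^0\Theta_M\phi\ge\Theta_M\psi$, where $\psi:=(1+|z|)^{-D}$ on $P\dotplus z\subset S$. By Lemma \ref{copies}, and letting $l\to\infty$, we get $\sum_z(1+|z|)^{-Da_\nu}<\infty$.
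\end{proof}

\subsection{The conditions with the weight}
Let $t\in\{a_0^*,\ldots,a^*_\nu\}$. For finitely supported sequences on $\D(\R^n)$, put
\[
\|w\|_{Y_t}:=\big\|\,\|\{w_j\}_j\|_{\ell^t}\big\|_{\cL}.
\]
If $t=r$, we admit only sequences supported on one level. If $t>r$, we are in the Triebel--Lizorkin case with $\tau<1/p$. Note that $\sU_l^0$ is an isometry of $Y_t$.

\begin{lemma}\label{model}
The following hold, with constants independent of $l$ and of a.e.\ $x'$.
\begin{enumerate}[\rm(i)]
\item $\|\sU_l^{x'}\|_{Y_t\to Y_t}\lesssim N^{-\tau_*}\|\sU_l\|$.
\item Let $\mu\in[k+1]\setminus\{\nu\}$ and $a:=a_\mu<t:=a^*_{\mu\wedge\nu}$. If $\sT_D$ is bounded, then
\[
\Big\|\Big\{\Big(\sum_z\big[(1+|z|)^{-D}\gamma_{x'}(J,J\dotplus z)v_{J\dotplus z}\big]^a\Big)^{1/a}\Big\}_J\Big\|_{Y_t}\lesssim\|v\|_{Y_t}.
\]
\item If $\|\sU_l^{x'}w\|_{Y_t}\lesssim2^{\epsilon l}\|w\|_{Y_t}$, then $\epsilon\ge\sigma(t)$. For $t=r$, it suffices to assume this for $w$ supported on one cube.
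\end{enumerate}
\end{lemma}

\begin{proof}
For $t=r$, (i) follows from Lemma \ref{freeze} and \eqref{onelevel}. For $t>r$, choose the least $\kappa\in[\nu]$ with $q_\kappa=t$. Place $w_I$ on all $I\times R'$ with $R'$ in the unit cube and of the following level: $j_\kappa=j_I+\mathrm{const}\ge0$ if $\kappa\ne\nu$, and all other components zero. By Lemma \ref{lorentz}(i), or directly if $\tau=0$, the new sequence has quasi-norm $\sim\|w\|_{Y_t}$. The frozen operators preserve this form, so Lemma \ref{freeze} gives (i).

The same argument shows that $\sT_D^{x'}$ is bounded on $Y_t$, which is (ii) for $\mu=k+1$. For $\mu\le k$, it is also bounded for the quasi-norm of $\cL(\ell^t(\ell^a))$. If $t=r$, this is Remark \ref{labels}. If $t>r$, then $\kappa<\mu$, and we use $j_\mu$ as the index of $\ell^a$ in the placement above. Giving each cube in the support of $v$ its own index in $\ell^a$ proves (ii).

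For (iii), one cube and Lemma \ref{jumps}(i) give $\epsilon\ge0$. If $r=\infty$, one cube also gives $c_l(I;x')\lesssim2^{\epsilon l}$. If $r<\infty$, take $\Fs$, $Q$, and $g$ as in \eqref{g}, with $\Fs$ a single cube if $t=r$. Let $w:=\one_{\Fs}$. By Jensen's inequality, $\|w\|_{Y_t}\le\Lambda(\Fs)^{1/t}|Q|^{1/r}$. The non-zero values of $g$ lie in $[1,N^{1/p}]$, so
\[
\|g\|_{L^r}\lesssim l^{1/r}\|g\|_{L^{r,\infty}}\le l^{1/r}\|\sU_l^{x'}w\|_{Y_t}.
\]
Now \eqref{g} gives $\Lambda(\Fs)^{1/r-1/t}\min_{\Fs}c_l\lesssim l^{2/r}2^{\epsilon l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{reduce}, Lemma \ref{unweighted} gives $F>F^*$, and Lemma \ref{model}(i),(iii) with $t=a_\nu^*$ give $E>E^*$. We know that $\sT_D$ is bounded and $D>n$. For $\mu\ne\nu$, let $a:=a_\mu$, $t:=a^*_{\mu\wedge\nu}$, and $\epsilon:=D-n/a$. We claim that
\begin{equation}\label{claim}
\epsilon\ge\sigma(t),\quad\text{with strict inequality if }a<r.
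\end{equation}

First let $\mu=0$. Given $I$, choose $J\in\ch_l(I)$ with $\gamma_{x'}(J,I)\le K$. Then $\sT_D^{x'}\delta_J\gtrsim2^{-lD}\sU_l^{x'}\delta_I$ and $\|\delta_J\|_{Y_r}=N^{-1/r}\|\delta_I\|_{Y_r}$. Lemma \ref{model}(iii) gives \eqref{claim}. By \eqref{sigmat}, this also covers every $\mu$ with $a\ge t$.

Now let $a<t$. Suppose that $v\ge\sU_l^0w^l$ for $0\le l\le h$. We have
\[
(1+|z|)^{-Da}\gtrsim\sum_{l:\,J\dotplus z\subset J^{(l)}}2^{-lDa}.
\]
By Lemma \ref{jumps}(i), half of the cubes $J'\in\ch_l(J^{(l)})$ satisfy $\gamma_{x'}(J,J')\ge K^{-1}\gamma_{x'}(J,J^{(l)})$. Hence Lemma \ref{model}(ii) implies that
\begin{equation}\label{key}
\Big\|\Big(\sum_{l=0}^h\big[2^{-\epsilon l}\sU_l^{x'}w^l\big]^a\Big)^{1/a}\Big\|_{Y_t}\lesssim\|v\|_{Y_t}.
\end{equation}
A single non-zero $w^l$ gives $\|\sU_l^{x'}\|_{Y_t\to Y_t}\lesssim2^{\epsilon l}$, so $\epsilon\ge\sigma(t)$.

If $a<r$, choose $a<u<r$. Take $w^l:=2^{-\epsilon(h-l)}\sU^{x'}_{h-l}w$ and $v:=\max_l\sU_l^0w^l$. The spaces $\ell^{t/u}$ and $L^{r/u,\infty}$ are normable, so $\|v\|_{Y_t}\lesssim(h+1)^{1/u}\|w\|_{Y_t}$. Every bracket in \eqref{key} is at least $2^{-\epsilon h}\sU_h^{x'}w$. Therefore
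\[
\|2^{-\epsilon h}\sU_h^{x'}\|_{Y_t\to Y_t}\lesssim(h+1)^{\frac1u-\frac1a}\to0
\]
uniformly in $x'$. By submultiplicativity, the hypothesis of Lemma \ref{model}(iii) holds with a smaller $\epsilon$. This proves \eqref{claim}.

Lemma \ref{unweighted} and \eqref{claim} show that $D>n/\rho$ and $D\ge D^*$. If $r>1$, the inequalities with $a_\mu\le1$ are strict. The terms of \eqref{thr} with $a_\mu>1$ are smaller than the term $\mu=k+1$. So $D>D^*$, which completes the proof of Theorem \ref{main}.
\end{proof}

\section{Consequences}\label{s:cons}

\subsection{Weights of a given $\A_p$-dimension}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $V$ have dimension $\vec d$. By (P4) and Lebesgue differentiation in $x'$, we have $\gamma_{x'}(J,J^{(l)})\lesssim2^{ld/p}$. For $r=\infty$, this gives $\sigma\le d/p=\omega$. For $r<\infty$, consider $g$ in \eqref{g}. On a slice, $\gamma(J,I)^p\le\fint_J\gamma(y,I)^pdy$. So (P5) and the maximal inequality give $\|g\|_{\aveL^{p_+}(Q)}\lesssim1$. Together with $g\lesssim2^{ld/p}$, this yields
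\[
\sigma(t)\le\frac dp\Big(1-\frac{p_+}r\Big)_+\le d\tau=\omega.
\]
The second inequality is strict if $d\tau>0$. Sufficiency now follows from Theorem \ref{main}(i).

For necessity, a constant weight gives $D>n/\rho$ and $F>F^*$. It also gives the other two conditions when $\omega=0$. Otherwise $d>0$, and we choose $\theta\in(d,n)$. Let $Z\subset[0,1]^n$ be the $n$-th power of a self-similar Cantor set of dimension $1-\theta/n$. For any cube $Q$ and $\delta\le\ell(Q)$, the $\delta$-neighbourhood of $Z$ covers a proportion $\lesssim(\delta/\ell(Q))^\theta$ of $Q$. Hence $w:=\dist(\cdot,Z)^{-d}$ satisfies
\[
\langle w\rangle_Q\sim[\ell(Q)+\dist(Q,Z)]^{-d}\sim\inf_Qw.
\]
It follows that $V(x):=w(x_\nu)^{1/p}I_m$ is in $\A_p(\R^{\vn})$ and has dimension $\vec d$. There are $\gtrsim2^{l(n-\theta)}$ cubes $J\in\ch_l([0,1)^n)$ whose closure meets $Z$. For these, $\gamma_{x'}(J,J^{(l)})\sim2^{ld/p}$. Thus $\sigma(t)\ge\sigma(r)\ge d/p-\theta/r$.

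If $r<\infty$, this tends to $\omega$ as $\theta\downarrow d$, and Theorem \ref{main}(ii) gives the non-strict conditions. If $r=\infty$, it equals $\omega$, and Theorem \ref{main}(ii) gives the strict ones.
\end{proof}

\subsection{The end-point $D=D^*$}

\begin{example}\label{endpoint}
Let $k=m=1$, $X=\ell^\infty L^p$, $p<r<1$, and $np/r<d<n$. Put $V(x):=|x|^{-d/p}$ and $D:=d/p$. On each level, the entries of $\sT_D$ are comparable to
\[
\frac{(1+|z'|)^D}{(1+|z-z'|)^D(1+|z|)^D}\lesssim(1+|z|)^{-D}+(1+|z-z'|)^{-D}.
\]
This kernel is bounded on $\ell^u$ for $n/D<u\le1$, hence on $\ell^{r,\infty}$. By \eqref{onelevel}, $\sT_D$ is bounded on $X^\tau$. The cubes at the origin give $\sigma(r)\ge d/p-n/r$. By Lemma \ref{reduce} and Theorem \ref{main}, $D^*=d/p$, and $(D^*,E,F)$ is sufficient whenever $E>E^*$ and $F>F^*$.

Now consider the $\A_p$ weight $V(x)/\log(e+|x|)$. The numbers $\gamma(J,J^{(l)})$ change by factors between $c$ and $Cl$, so all three thresholds stay the same. However, on level zero the entry of $\sT_{D^*}$ at $(0,z')$ is now comparable to $\log(e+|z'|)$. Hence no triple $(D^*,E,F)$ is sufficient for this weight.
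\end{example}

\subsection{The $T(1)$ theorem}
Let $\Atau(V)$ be the distribution space of \cite[Definition 6.1]{BCHYY} corresponding to $\atau(V)$. We use the kernel classes $\operatorname{CZK}(\vE',\vF',\vec G,\vec H,\vec W)$ of \cite[Definition 10.25]{BCHYY}. Here $\vE'$ and $\vF'$ are the orders of smoothness in the two variables. The operator and its adjoint annihilate polynomials up to the degrees $\vec G$ and $\vec H\ge-\vec1$, and $\vec W$ is the order of weak boundedness.

\begin{theorem}\label{T1}
Let $V\in\A_p(\R^{\vn})$, and let $T$ have a kernel in $\operatorname{CZK}(\vE',\vF',\vec G,\vec H,\vec W)$, where
\begin{gather*}
\vE'>\big(\vE^*-\tfrac{\vn}2\big)_+,\qquad\vF'>(\vD^*-\vn)\vee\big(\vF^*-\tfrac{\vn}2\big),\\
\vec G\ge\big\lfloor\vE^*-\tfrac{\vn}2\big\rfloor_+,\qquad\vec H\ge\big\lfloor\vF^*-\tfrac{\vn}2\big\rfloor.
\end{gather*}
Then some bounded operator on $\Atau(V)$ agrees with $T$ on the space $\Ss_0$ of Schwartz functions with all moments vanishing in each variable.
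\end{theorem}

\begin{proof}
Let $\vec M:=\vF'+\vn$ and $\vec L:=\lfloor\vF^*-\vn/2\rfloor\vee(-\vec1)$. Choose $\vec N$ slightly larger than $(\vE^*-\vn/2)_+$. Then
\[
\vE'>\vec N,\qquad\vF'\ge\vec M-\vn,\qquad\vF'>\vec L,\qquad\vec G\ge\lfloor\vec N\rfloor,\qquad\vec H\ge\vec L.
\]
Under these inequalities, \cite[Corollary 10.29]{BCHYY} says that $T$ maps smooth tensor product atoms $\mathfrak a_R$ of high enough order to bounded multiples of $(\vec M,\vec L,\vec M,\vec N)$-molecules. Let $(\varphi,\psi)$ be a Littlewood--Paley pair. By \cite[Lemma 8.4]{BCHYY}, $|\langle T\mathfrak a_R,\varphi_P\rangle|\lesssim b^{\vD\vE\vF}_{PR}$ for small $\varepsilon>0$ and
\[
\vD=\vec M,\qquad\vE=\tfrac{\vn}2+\vec N,\qquad\vF=\tfrac{\vn}2+(\vec L+\vec1)\wedge(\vF'-\varepsilon\vec1).
\]
This triple satisfies the conditions of Theorem \ref{main}(i).

Each factor of $\psi$ is an arbitrarily high power of the Laplacian applied to a Schwartz function. Inserting a partition of unity under that power, we write $\psi=\sum_z\lambda_z\mathfrak a_z$ in the Schwartz topology. Here $\mathfrak a_z$ is an atom on $z+[0,1)^{\vn}$, and $\lambda_z$ decays rapidly. Translating $R$ by $z$ edge-lengths changes $b^{\vD\vE\vF}_{PR}$ by at most a power of $1+|z|$. So $B:=\{\langle T\psi_R,\varphi_P\rangle\}$ is almost diagonal with the same parameters, and is bounded on $\atau(V)$.

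The maps $S_\varphi f:=\{\langle f,\varphi_R\rangle\}$ and $T_\psi t:=\sum_Rt_R\psi_R$ are bounded between $\Atau(V)$ and $\atau(V)$ \cite[Corollary 6.20]{BCHYY}. Moreover, $T_\psi S_\varphi$ is the identity on $\Ss_0$ and its dual, with convergence in their topologies \cite[Lemma 5.3]{BCHYY}. Hence $T_\psi BS_\varphi$ is the required operator.
\end{proof}

\begin{remark}
Consider the weighted product BMO space, where $p=q_\mu=2$, $\tau=\frac12$, and $\vs=\vec0$. Theorem \ref{T1} applies if $\vE',\vF'>\vec d/2$, $\vec G\ge\lfloor\vec d/2\rfloor$, and $\vec H\ge\vec0$. In \cite[Theorem 10.30]{BCHYY}, these conditions have $\vn$ in place of $\vec d$, even for a constant weight. We make no claim that the hypotheses of Theorem \ref{T1} are necessary.
\end{remark}

\section{Unweighted spaces of mixed type}\label{s:mixed}

Now let $V\equiv1$ and $\vec p\in(0,\infty)^k$. Let $X$ be an iteration of $L^{p_1},\ldots,L^{p_k},\ell^{q_1},\ldots,\ell^{q_k}$ in any admissible order. This means that, from the first $L^{p_\mu}$ on, the infinite exponents come last. Let $\rho_0$ be the minimum of $1$ and the exponents from that factor on. Facts (P1) and (P6) are proved in \cite{BCHYY} in this generality. Lemma \ref{reduce}, \eqref{TD}, and \eqref{trivial} hold with the same proofs.

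\begin{theorem}\label{mixed}
For these spaces, \eqref{old} is sufficient with $n_\nu\tau$ replaced by $n_\nu(\tau-1/p_\nu)_+$ in the $\nu$-th component. The resulting condition on $\vE$ is necessary.
\end{theorem}

Two adapted sequences are \emph{tangent} if their $j$-th terms have the same conditional distribution given the past. We use the theorem of Hitczenko and McConnell (see \cite{McC89} and \cite[Section 4.4]{HNVW}): tangent martingale difference sequences in a UMD space have sums of comparable $L^u$ norm, for $1<u<\infty$.

\begin{lemma}\label{tangent}
Let $Z$ be an iterated Lebesgue space with the infinite exponents last, one of whose variables is $j$. Let $\{f_j\}$ and $\{\tilde f_j\}$ be finite tangent sequences of non-negative simple functions of the other variables. Then $\E\|\{f_j\}\|_Z^u\sim\E\|\{\tilde f_j\}\|_Z^u$ for $0<u<\infty$.
\end{lemma}

\begin{proof}
Absorb into $f_j$ and $\tilde f_j$ the final suprema over variables other than $j$. Suppose first that the exponent of $j$ is finite. Raising the functions to a small power, we may assume that $u>1$ and that $Z$ is a UMD space. Multiply the $j$-th terms by independent signs and apply the quoted theorem.

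If the exponent of $j$ is infinite, define recursively and pointwise
\[
m_j:=\max_{i<j}(g_i\vee\tilde g_i),\qquad g_j:=f_j\one_{\{f_j>2m_j\}},\qquad\tilde g_j:=\tilde f_j\one_{\{\tilde f_j>2m_j\}}.
\]
These sequences are tangent. We have $\sup_jf_j\le2\sup_j(g_j\vee\tilde g_j)$ and $\sum_j\tilde g_j\le2\sup_j\tilde f_j$. The first case, with $\ell^1$ in the variable $j$, gives one inequality, and symmetry gives the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Write $p:=p_\nu$. As in Subsection \ref{ss:easy}, $\|\sC_l\|\lessapprox N^{1/\rho_0-1}$. A sequence supported on one rectangle gives $\|\sU_l\|\ge N^{(\tau-1/p)_+}$. By Lemma \ref{reduce} and \eqref{TD}, it remains to prove the reverse bound up to $\lessapprox$.

Let $\Rs$ be finite, with shadow $\Omega$; we may assume that $j_\nu$ lies in one residue class modulo $l$ on $\Rs$. Let $\eta_j$ be independent and uniformly distributed in $[N]$. Let $\Ss$ be the random family of those $S=I\times S'$ for which the $\eta_{j_I}$-th member of $\ch_l(S)$ is in $\Rs$.

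Regard $x_\nu$ as uniformly distributed on a large dyadic cube, treating the finitely many relevant cubes separately. Then the part of $\one_{\Rs}\sU_lv$ with $j_\nu=j+l$ and the part of $\one_{\Ss}v$ with $j_\nu=j$ form tangent sequences. The same is true of the indicators of the corresponding shadows. Lemma \ref{tangent} with $Z=\ell^\infty$, integrated in $x'$, gives $\E|\sh\Ss|\lesssim|\Omega|$.

Write $X=X_1(L^p(\R^n;Z))$, fix the variables of $X_1$, and let $\xi:=\|\one_{\Ss}v\|_{L^p(Z)}$. Then
\[
\|\one_{\Rs}\sU_lv\|_{L^p(Z)}^p\lesssim\E\xi^p.
\]
This is Lemma \ref{tangent} if $j_\nu$ is a variable of $Z$. Otherwise it is an identity, after shifting $j_\nu$ by $l$.

For $M=2,4,\ldots,N/2$, let $\Ss_M$ be the union of $M$ independent copies of $\Ss$. Let $\Ss_N:=\{P^{(l)}:P\in\Rs\}$. Then $\E|\sh\Ss_M|\lesssim M|\Omega|$ for all these $M$. Put $\xi_M:=\|\one_{\Ss_M}v\|_{L^p(Z)}$, and let $\xi^*$ be the decreasing rearrangement of $\xi$. We have $\xi\le\xi_N$, and $\xi_M\ge\xi^*(1/M)$ with probability at least $\frac12$. Thus, for any $\delta>0$,
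\[
\E\xi^p=\int_0^1\xi^*(y)^pdy\lesssim\sum_MM^{-1}(\E\xi_M^\delta)^{p/\delta}.
\]
Choose $\delta$ below all exponents of $X$, with $\delta\tau\le1$. Minkowski's inequality in $X_1$ and Jensen's inequality give
\[
\|\one_{\Rs}\sU_lv\|_X\lessapprox\max_MM^{-\frac1p}\big(\E\|\one_{\Ss_M}v\|_X^\delta\big)^{1/\delta}\lesssim\max_{M\le N}M^{\tau-\frac1p}|\Omega|^\tau\|v\|_{X^\tau}.
\]
This is the required bound.
\end{proof}

\end{document}
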